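\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Lo}{\mathcal L}
\newcommand{\e}{\varepsilon}
\newcommand{\uw}{\underline w}
\newcommand{\tphi}{\widetilde\phi}
\newcommand{\tsig}{\widetilde\sigma}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\begin{document}
\title{Sharp existence, uniqueness and attractivity of transition fronts for one-dimensional almost periodic Fisher-KPP equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the generalized transition fronts that have an average speed for the Fisher-KPP equation on the line with almost periodic coefficients. Nadin and Rossi constructed such fronts for all speeds in an interval $[w^*,\uw)$ determined by the linearized operator, and Liang, Xu, Zhou and Zhou recently excluded speeds larger than $\uw$. We prove that the endpoint $\uw$ is excluded as well, and that no transition front at all exists when the interval is empty. The latter case occurs for some smooth limit periodic media.

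Each speed in the interval belongs to exactly one front, up to time translation. The front of minimal speed is almost periodic, and it attracts the solutions whose initial data vanish near $+\infty$. This settles a question and a conjecture of Nadin and Rossi.

The proofs rest on a sharp bound for $u_t/u$ that holds for all entire solutions.
\end{abstract}

\noindent{\bf Key-words:} Fisher-KPP equation, almost periodic media, generalized transition fronts, critical travelling wave, uniqueness.

\medskip
\noindent{\bf AMS classification:} 35B08, 35B15, 35B40, 35C07, 35K57.

\section{Introduction and main results}

\subsection{Introduction}

The subject of this paper is the equation
\begin{equation}\label{eq}
u_t-\big(a(x)u_x\big)_x=c(x)u(1-u),\qquad t\in\R,\ x\in\R.
\end{equation}
The coefficients $a\in C^1(\R)$ and $c\in C(\R)$ have positive infima, and $a$, $a'$, $c$ are almost periodic. No other condition is imposed on the medium.

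\begin{defi}
A continuous function on $\R$ is \emph{almost periodic} (a.p.) if its translates form a relatively compact set for uniform convergence. A function $U(z,x)$ is \emph{a.p.\ in $x$ uniformly in $z$} if its translates in $x$ form a relatively compact set for uniform convergence on $\R^2$.
\end{defi}

The theory for constant coefficients goes back to \cite{Fisher,KPP}. There is one travelling front for each speed $w\ge2\sqrt{ac}$, and the slowest one attracts the solution issued from a step function. The same picture holds in periodic media: pulsating fronts exist for a half-line of speeds \cite{BH02}, they are unique \cite{HRoq}, and the slowest one is attractive \cite{DGM,Gil,HNRR}. In general media one uses the following notion of Berestycki and Hamel \cite{BH12}.

\begin{defi}
An \emph{entire solution} is a solution of \eqref{eq} on $\R^2$ with $0<u<1$. It is a \emph{generalized transition front}, or simply a \emph{front}, if for some function $X:\R\to\R$ the quantity $u(t,X(t)+x)$ tends to $1$ as $x\to-\infty$ and to $0$ as $x\to+\infty$, uniformly in $t$. The front has \emph{average speed} $w$ if $(X(t)-X(s))/(t-s)\to w$ as $t-s\to+\infty$.
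\end{defi}

A localized bump in $c$ can destroy all fronts, as Nolen, Roquejoffre, Ryzhik and Zlato\v s showed \cite{NRRZ}. On the other hand, Zlato\v s \cite{Zla} proved that fronts exist when $a\equiv1$ and $\sup c<2\inf c$. Nadin \cite{Nad} introduced a substitute that always exists, the critical travelling wave.

For a.p.\ coefficients, Nadin and Rossi \cite{NR} constructed fronts for all average speeds in an explicit interval $[w^*,\uw)$, possibly empty, and ruled out slower ones. Their fronts are almost periodic when $w>w^*$. They asked whether faster fronts exist and whether the front of speed $w^*$ is almost periodic, and they conjectured that this front attracts step initial data. A lattice version of their theory is developed in \cite{LWZZ}, and Shen \cite{Shen} proved the stability of noncritical fronts under perturbations that preserve the tail. The closest work to ours is that of Liang, Xu, Zhou and Zhou \cite{LXZZ}. For $a\equiv1$ and H\"older continuous $c$, as well as on the lattice, they prove that average speeds cannot exceed $\uw$, and they give quasiperiodic examples with $\uw<\infty$. They leave the endpoint $w=\uw$ open.

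Here we decide the endpoint, give a necessary and sufficient condition for the existence of a front, and prove that the average speed determines the front. Almost periodicity and attractivity of the slowest front are consequences of this uniqueness.

\subsection{Statement of the results}

Let $\Lo\phi:=(a\phi')'+c\phi$ and
\begin{equation}\label{ray}
\lambda_1:=\sup\Big\{\int_\R\big(c\varphi^2-a\varphi'^2\big):\ \varphi\in C_c^\infty(\R),\ \|\varphi\|_{L^2}=1\Big\}\ \ge\ \inf c>0 .
\end{equation}
The equation $\Lo\psi=\gamma\psi$ has no positive solution on $\R$ if $\gamma<\lambda_1$. By \cite[Proposition~1.3]{NR}, for $\gamma>\lambda_1$ it has a unique positive solution $\phi_\gamma$ with $\phi_\gamma(0)=1$ and $\phi_\gamma(+\infty)=0$, and the limit $\mu(\gamma):=-\lim_{x\to\pm\infty}x^{-1}\ln\phi_\gamma(x)$ exists and is positive. Set
\[
\mu(\lambda_1):=\lim_{\gamma\searrow\lambda_1}\mu(\gamma),\qquad
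w^*:=\inf_{\gamma>\lambda_1}\frac{\gamma}{\mu(\gamma)},\qquad
\uw:=\frac{\lambda_1}{\mu(\lambda_1)}\in[w^*,+\infty].
\]
We use the following known results.

\begin{thm}[{\cite{Nad} and \cite[Theorem 1.5, Section 3.7]{NR}}]\label{known}\
\begin{enumerate}
\item[(a)] No front has an average speed $w<w^*$. Every $w\in[w^*,\uw)$ is the average speed of a front.
\item[(b)] There is an entire solution $u^*$, the critical travelling wave, with the following property. If $u$ is an entire solution and $u^*(s,x_0)=u(t,x_0)$, then
\begin{equation}\label{steep}
u^*(s,\cdot)\ge u(t,\cdot)\ \text{ on }(-\infty,x_0],\qquad u^*(s,\cdot)\le u(t,\cdot)\ \text{ on }[x_0,+\infty).
\end{equation}
If $w^*<\uw$, then $u^*$ is a front with average speed $w^*$.
\end{enumerate}
\end{thm}

Our main result is the following.

\begin{thm}\label{main}\
\begin{enumerate}
\item[(i)] Equation \eqref{eq} has a generalized transition front, with or without an average speed, if and only if $w^*<\uw$.
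\item[(ii)] A front with average speed $w$ exists if and only if $w^*\le w<\uw$. It is then unique up to translation in time.
\item[(iii)] For every such $w$, including $w=w^*$, the front is increasing in time and has the form $u(t,x)=U\big(\int_0^x\sigma-t,x\big)$, where $\sigma$ is a.p.\ with mean $1/w$ and $U(z,x)$ is a.p.\ in $x$ uniformly in $z$.
\end{enumerate}
\end{thm}

The uniqueness in (ii) requires no assumption on monotonicity, recurrence or decay rate. It yields the conjectured attractivity, for a class of data that includes compactly supported ones.

\begin{thm}\label{attr}
Assume that $w^*<\uw$. Let $v$ solve \eqref{eq} for $t>0$ with a measurable initial datum $0\le v_0\le1$ that vanishes for large $x$ and is not almost everywhere zero. Then there is a function $m(t)=o(t)$ such that
\[
\lim_{t\to+\infty}\ \sup_{x\ge0}\big|v(t,x)-u^*(t-m(t),x)\big|=0 .
\]
If $v_0=\mathbf 1_{(-\infty,x_1]}$, the supremum can be taken over $x\in\R$.
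\end{thm}

The main tool is the inequality $0<u_t\le\gamma^*u$, where $\gamma^*\ge\lambda_1$ minimizes $\gamma/\mu(\gamma)$. We prove it for all entire solutions in Section~\ref{sec:entire}. For the homogeneous equation, in any dimension, it was obtained by Guo, Wang and Zhou \cite{GWZ} through Li--Yau estimates; our argument is different and does not differentiate the coefficients. If $w^*=\uw$, this inequality is incompatible with a bounded interface. For speeds $w>w^*$ we associate with the front a positive solution of the linearized equation. This device is used in \cite{LXZZ,GWZ}, and it is in the spirit of the work on homogeneous equations in \cite{HN,HRos}. It is not available at the speed $w^*$. There we compare two fronts through the quantity $\gamma^*u-u_t$ instead of $u$ itself.

We do not address the size of the delay $m(t)$, the description of the fronts that have no average speed, or higher dimensions.

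\subsection{On the condition $w^*<\uw$}

If $\Lo$ has a positive a.p.\ eigenfunction, which is the main hypothesis of \cite{NR}, then $\uw=+\infty$ and the condition holds. In general it can fail.

\begin{thm}\label{ex}
Let $a\equiv1$ and $\e>0$. There is a smooth function $c$ with $1\le c\le2+\e$, which is a uniform limit of periodic functions, such that $w^*=\uw$. For this $c$, equation \eqref{eq} has no generalized transition front.
\end{thm}

Thus the constant $2$ in the result of \cite{Zla} cannot be improved even for a.p.\ media. Adding a large constant to this $c$ gives $w^*<\uw<+\infty$, by \cite[Lemma 1.6]{NR}.

\section{Properties of the linearized problem}

A \emph{limit equation} is obtained from \eqref{eq} by replacing $a,c$ with uniform limits $\hat a,\hat c$ of $a(\cdot+x_n),c(\cdot+x_n)$. We write $\hat\Lo$ for the corresponding operator. A limit equation satisfies our assumptions and has the same $\lambda_1$ and $\mu$ \cite[Section 3.7]{NR}, so all our results apply to it. Limits of translates are always taken along subsequences. The letters $C,\kappa,\delta$ denote positive constants, and $f\asymp g$ means $C^{-1}g\le f\le Cg$. We say that $h:\R\to\R$ has \emph{uniform slope} $p$ if, for every $\e>0$,
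\[
|h(y)-h(x)-p(y-x)|\le\e|y-x|+C_\e\qquad\text{for all }x,y\in\R .
\]

By \cite[Lemmas 2.4 and 2.5]{NR}, the function $\sigma_\gamma:=-\phi_\gamma'/\phi_\gamma$ is a.p., and $\mu$ is concave and nondecreasing with $\mu(\gamma)\le C\sqrt\gamma$. In particular $\ln\phi_\gamma$ has uniform slope $-\mu(\gamma)$. By reflection, $\Lo\psi=\gamma\psi$ also has a positive solution $\tphi_\gamma$ vanishing at $-\infty$, and $\tsig_\gamma:=\tphi_\gamma'/\tphi_\gamma$ is a.p.\ with positive mean.

\begin{lem}\label{mu}
Let $\gamma>\lambda_1$.
\begin{enumerate}
\item[(i)] The function $\ln\tphi_\gamma$ has uniform slope $\mu(\gamma)$.
\item[(ii)] If $\psi>0$ and $\Lo\psi\le\gamma\psi$ on $\R$, then $-\sigma_\gamma\le\psi'/\psi\le\tsig_\gamma$.
\item[(iii)] The function $\mu$ is strictly increasing and strictly concave on $[\lambda_1,+\infty)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The Wronskian $a\phi_\gamma\tphi_\gamma(\sigma_\gamma+\tsig_\gamma)$ is a nonzero constant, so $\inf\phi_\gamma\tphi_\gamma>0$. The uniform slope of $\ln(\phi_\gamma\tphi_\gamma)$ must therefore be zero.

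(ii) The function $a\phi_\gamma^2(\psi/\phi_\gamma)'$ is nonincreasing. If it were negative somewhere, $\psi/\phi_\gamma$ would tend to $-\infty$ at $+\infty$. This gives the first inequality, and the second follows by reflection.

(iii) For $\lambda_1<\gamma_1<\gamma_2$, integration of the Wronskian gives
\begin{equation}\label{wr}
a(x)(\sigma_{\gamma_2}-\sigma_{\gamma_1})(x)=(\gamma_2-\gamma_1)\int_x^{\infty}\frac{(\phi_{\gamma_1}\phi_{\gamma_2})(y)}{(\phi_{\gamma_1}\phi_{\gamma_2})(x)}\,dy\ge\delta .
\end{equation}
So $\mu$ is strictly increasing. As in \cite{NR}, consider $\psi=(\phi_{\gamma_1}\phi_{\gamma_2})^{1/2}$, and let $\bar\gamma=(\gamma_1+\gamma_2)/2$. Then $\Lo\psi=\big(\bar\gamma-\frac a4(\sigma_{\gamma_2}-\sigma_{\gamma_1})^2\big)\psi\le\gamma\psi$ for some $\gamma\in(\gamma_1,\bar\gamma)$. By (ii), $\frac12(\mu(\gamma_1)+\mu(\gamma_2))\le\mu(\gamma)<\mu(\bar\gamma)$.
\end{proof}

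By (iii), $\gamma/\mu(\gamma)$ is strictly quasiconvex on $[\lambda_1,+\infty)$, and it tends to $+\infty$ with $\gamma$. Hence it has a unique minimum point $\gamma^*\ge\lambda_1$. It is strictly decreasing on $[\lambda_1,\gamma^*]$ and strictly increasing on $[\gamma^*,+\infty)$, and
\[
w^*<\uw\iff\gamma^*>\lambda_1 .
\]
For $w\ge w^*$, let $\gamma_w$ be the smallest $\gamma\ge\lambda_1$ such that $\gamma\le w\mu(\gamma)$. Then $\gamma_w=\lambda_1$ if and only if $w\ge\uw$; otherwise $\gamma_w=w\mu(\gamma_w)$. Also $\gamma_{w^*}=\gamma^*$.

Applying (i) and (ii) with $\gamma$ slightly larger than $\beta\ge\lambda_1$, we see that every positive solution of $\Lo\psi=\beta\psi$ satisfies
\begin{equation}\label{growth}
\psi(y)\le C_\e\,\psi(x)\,e^{(\mu(\beta)+\e)|y-x|}\qquad\text{for all }\e>0 .
\end{equation}
Let $\Gamma(s,x,y)$ be the kernel of $e^{s\Lo}$. On bounded time intervals it obeys two-sided Gaussian bounds \cite{Aro}. If $0\le q<\mu(\gamma)$, then $e^{q|y-x|}\le C\big(\phi_\gamma(y)/\phi_\gamma(x)+\tphi_\gamma(y)/\tphi_\gamma(x)\big)$. Therefore
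\begin{equation}\label{K}
\int_\R\Gamma(s,x,y)e^{q|y-x|}dy\le Ce^{\gamma s}\qquad\text{for all }s>0,\ x\in\R,\quad\text{if }\gamma>\lambda_1,\ 0\le q<\mu(\gamma).
\end{equation}

The next lemma says that uniform decay is possible only at a definite distance from $\lambda_1$.

\begin{lem}\label{hardy}
Let $\psi>0$ solve $\Lo\psi=\gamma\psi$, and assume that $\psi(y)\le Ce^{-\kappa(y-x)}\psi(x)$ whenever $x\le y$. Then $\gamma\ge\lambda_1+\kappa^2C^{-2}\inf a$.
\end{lem}

\begin{proof}
Write $\varphi\in C_c^\infty(\R)$ as $\varphi=\psi g$. Then $|\varphi(y)|\le C\int_{-\infty}^ye^{-\kappa(y-x)}|\psi g'|(x)\,dx$, so $\|\varphi\|_{L^2}\le C\kappa^{-1}\|\psi g'\|_{L^2}$. Now use \eqref{ray} and the identity $\int(c\varphi^2-a\varphi'^2)=\gamma\int\varphi^2-\int a\psi^2g'^2$.
\end{proof}

\begin{lem}\label{half}
Let $Q=(-\infty,t_0]\times[x_0,+\infty)$ and let $b\ge0$ be bounded. Suppose that $v$ is bounded, that $v_t-\Lo v+bv\le0$ in $Q$, and that $v\le0$ on $\{x=x_0\}$. If $v\le Ce^{\beta t}\phi_\gamma(x)$ in $Q$ for some $\beta>\gamma>\lambda_1$, then $v\le0$ in $Q$.
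\end{lem}

\begin{proof}
Comparison from time $s$ gives $v\le Ce^{\beta s}e^{\gamma(t-s)}\phi_\gamma$ for $s\le t\le t_0$. Let $s\to-\infty$.
\end{proof}

The last lemma is a form of the separation principle of \cite{KT,Pin}. We recall the proof because $c$ is only continuous.

\begin{lem}\label{logc}
If $H>0$ solves $H_t=\Lo H$ on $\R^2$, then $\ln H$ is convex in $t$.
\end{lem}

\begin{proof}
Let $\mathcal K$ be the set of nonnegative solutions $V$ on $(-\infty,0)\times\R$ with $\int_{-1}^0V(t,0)\,dt\le1$. It is convex. It is compact for locally uniform convergence, by the Harnack inequality, interior estimates and Fatou's lemma. If $V\ne0$ is an extreme point, every solution between $0$ and $V$ is a multiple of $V$. The Harnack inequality gives $V(t-h,x)\le C_hV(t,x)$ for $h>0$. So $V(\cdot-h,\cdot)$ is a multiple of $V$, and $V=e^{\beta t}\psi(x)$. The inequalities $V(\frac{s+t}2,x)^2\le V(s,x)V(t,x)$ hold for such functions and define a closed convex set. By the Krein--Milman theorem they hold on $\mathcal K$, which contains a positive multiple of each time translate of $H$.
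\end{proof}

\section{Properties of entire solutions}\label{sec:entire}

In this section $u$ is an arbitrary entire solution and $r:=u_t/u$. Since the coefficients do not depend on $t$, the function $u_t$ is a classical solution of the differentiated equation. Interior estimates \cite{Lie} bound $u_t$, $u_x$ and their local H\"older norms by the supremum of $u$ on a backward parabolic cylinder. Together with the Harnack inequality, they give
\begin{equation}\label{loc}
|u_t(t-1,y)|\le C_R\,u(t,x)\qquad\text{for }|y-x|\le R .
\end{equation}
For a constant $M\ge0$, one computes
\begin{equation}\label{z}
(\partial_t-\Lo+2cu)(Mu-u_t)=Mcu^2 .
\end{equation}
By comparison, it follows that
\begin{equation}\label{sub}
(u_t-Mu)^+(t,x)\le\int_\R\Gamma(s,x,y)\,(u_t-Mu)^+(t-s,y)\,dy\qquad(s>0).
\end{equation}
The only steady states with values in $[0,1]$ are $0$ and $1$. Indeed, for such a state $au'$ is nonincreasing and $u$ is bounded, so $u'\equiv0$.

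\subsection{A Harnack inequality}

\begin{lem}\label{harnack}
There is $K>0$ such that $|u_t|+|u_x|\le Ku$ on $\R^2$.
\end{lem}

\begin{proof}
Let $N(M):=\sup(u_t-Mu)^+<\infty$, and choose $R$ so that $\int_{|y-x|>R}\Gamma(1,x,y)dy\le\frac12$ for all $x$. By \eqref{loc} and \eqref{sub}, $u_t-Mu\le C_1u+\frac12N(M)$, with $C_1$ independent of $M$. Hence $N(M+C_1)\le\frac12N(M)$, and $u_t\le kC_1u+2^{-k}N(0)$ for all integers $k\ge0$. Taking $k=\lceil\log_2(1/u)\rceil$ gives $u_t\le Cu^{1/2}$.

Thus $N:=\sup(u_t-Mu)^+/u^{1/2}$ is finite. By \eqref{sub},
\[
(u_t-Mu)^+(t,x)\le N\int_A\Gamma(1,x,y)\,u(t-1,y)^{1/2}dy,\qquad A:=\{y:r(t-1,y)>M\}.
\]
For $y\in A$ with $|y-x|\le R$, \eqref{loc} gives $u(t-1,y)\le C_Ru(t,x)/M$. For the remaining $y$ we use the Cauchy--Schwarz inequality and the bound $e^{\Lo}u(t-1,\cdot)\le e^{\sup c}u(t,\cdot)$. The integral is therefore at most
\[
C\Big[(C_R/M)^{1/2}+\Big(\int_{|y-x|>R}\Gamma(1,x,y)dy\Big)^{1/2}\Big]u(t,x)^{1/2}.
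\]
Choosing first $R$ and then $M$ large, we get $N\le N/2$, that is, $u_t\le Mu$. By the Harnack inequality, $u\le Cu(t+1,x)\le Ce^Mu(t,x)$ on $[t-1,t]\times[x-1,x+1]$. Interior estimates conclude the proof.
\end{proof}

\subsection{The sharp bound on $u_t/u$}

We say that a sequence of points $P_n=(t_n,x_n)$ is \emph{of type $\beta$} if $u(P_n+\cdot)/u(P_n)$ converges, locally uniformly on $\{t\le0\}$, to $e^{\beta t}\psi(x)$, where $\psi>0$ solves $\hat\Lo\psi=\beta\psi$ for a limit operator $\hat\Lo$. This forces $\beta\ge\lambda_1$. Set
\[
\gamma_+:=\sup_{\R^2}r,\qquad\gamma_-:=\lim_{\delta\searrow0}\ \inf_{\{u<\delta\}}r .
\]

\begin{lem}\label{type}
One has $u_t>0$, $u(-\infty,\cdot)=0$ and $u(+\infty,\cdot)=1$. If $r(P_n)\to\gamma_+$, then a subsequence of $(P_n)$ is of type $\gamma_+$. If $u(P_n)\to0$ and $r(P_n)\to\gamma_-$, then a subsequence is of type $\gamma_-$. In particular $\lambda_1\le\gamma_-\le\gamma_+$.
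\end{lem}

\begin{proof}
Take any sequence $(P_n)$. By Lemma~\ref{harnack}, along a subsequence $u(P_n)\to\ell\in[0,1]$ and $u(P_n+\cdot)/u(P_n)$ converges in $C^1_{loc}$ to a positive solution $h$ of $h_t=\hat\Lo h-\ell\hat ch^2$. The function $\hat r=h_t/h$ solves
\[
\hat r_t-(\hat a\hat r_x)_x-2\hat a\frac{h_x}{h}\hat r_x+\ell\hat ch\,\hat r=0 .
\]
Suppose that $\beta=\hat r(0,0)$ is a positive maximum or a negative minimum of $\hat r$, or that it is any global extremum and $\ell=0$. By the strong maximum principle, $\hat r\equiv\beta$ for $t\le0$. Then $\ell=0$ and the subsequence is of type $\beta$.

Since $\lambda_1>0$, this rules out $\inf r<0$. So $u_t\ge0$, and $u_t>0$ by the strong maximum principle, because $u$ is not a steady state. The limits as $t\to\pm\infty$ are steady states, hence equal to $1$ and $0$. The two statements on types follow from the same observation. For the second one, note that $\ell=0$ and $\hat r\ge\gamma_-$ everywhere.
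\end{proof}

\begin{lem}\label{avg}
Let $(P_n)$ be of type $\beta$. Let $p>0$, $q\ge0$ and $\gamma>\lambda_1$ satisfy $p\mu(\beta)+q<\mu(\gamma)$. Then there is $C$ such that, for all $S>0$,
\[
\limsup_{n\to\infty}\int_\R\Gamma(S,x_n,y)\Big(\frac{u(t_n-S,y)}{u(P_n)}\Big)^pe^{q|y-x_n|}dy\le Ce^{(\gamma-p\beta)S}.
\]
\end{lem}

\begin{proof}
The quotient is at most $e^{K|y-x_n|}$. For fixed $S$, the Gaussian bound therefore makes the contribution of $\{|y-x_n|>R\}$ small for large $R$, uniformly in $n$. On $\{|y-x_n|\le R\}$ the quotient is uniformly close to $e^{-\beta S}\psi(y-x_n)$ for large $n$. Apply \eqref{growth} to $\psi$, and then \eqref{K}.
\end{proof}

\begin{prop}\label{sharp}
Every entire solution satisfies $0<u_t\le\gamma^*u$.
\end{prop}

\begin{proof}
Suppose that $\beta:=\gamma_+>\gamma^*$, and take $\gamma\in(\gamma^*,\beta)$. Since $\gamma/\mu(\gamma)<\beta/\mu(\beta)$, there is $p$ with
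\[
\gamma/\beta<p<\mu(\gamma)/\mu(\beta)<1 .
\]
Let $0<M_n\nearrow\beta$ with $M_n<\beta$. The number $N_n:=\sup(u_t-M_nu)/u^p$ is positive and finite. Choose a point $P_n$ where this quotient exceeds $N_n/2$. Then $r(P_n)>M_n$, so we may assume that $(P_n)$ is of type $\beta$. By \eqref{sub},
\[
\tfrac12u(P_n)^p\le\int_\R\Gamma(S,x_n,y)\,u(t_n-S,y)^pdy .
\]
Lemma~\ref{avg} gives $\frac12\le Ce^{(\gamma-p\beta)S}$, which is false for large $S$.
\end{proof}

\subsection{The arrival time}

Define the \emph{arrival time} $T$ of $u$, and the variable $\xi$, by
\[
u(T(x),x)=\tfrac12,\qquad\xi=\xi(t,x):=t-T(x).
\]
For each $\delta>0$, $r$ has a positive infimum on $\{u\le1-\delta\}$. Where $u$ is small, this follows from $\gamma_-\ge\lambda_1$. Elsewhere it follows by compactness, since limits of translates are entire solutions of limit equations and so have a positive time derivative. Consequently $T'=-(u_x/u_t)(T(x),x)$ is bounded, and
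\begin{equation}\label{tail}
\tfrac12e^{\gamma^*\xi}\le u\le\tfrac12e^{\kappa\xi}\ \text{ for }\xi\le0,\qquad u\to1\ \text{ uniformly as }\xi\to+\infty .
\end{equation}

Let $u$ be a front. Then $x-X(T(x))$ is bounded, so $u(T(x),x+R)\to0$ as $R\to+\infty$, uniformly in $x$. By \eqref{tail}, $T(x+R)\ge T(x)+1$ for some $R$ and all $x$. After decreasing $\kappa$, we obtain
\begin{equation}\label{Tgrow}
T(y)-T(x)\ge\kappa(y-x)-C\qquad\text{for }x\le y .
\end{equation}
From now on $X(t)$ denotes the smallest solution of $T(X(t))=t$. This changes $X$ by a bounded function. If $u$ has average speed $w$, then $w>0$, $T$ has uniform slope $1/w$, and $X$ has uniform slope $w$. Conversely, by \eqref{tail}, an entire solution whose arrival time has uniform slope $1/w>0$ is a front with average speed $w$. In particular,
\begin{equation}\label{limit}
\begin{gathered}
\text{if $u$ is a front with average speed $w$, then every limit of}\\
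\text{$u(T(x_n)+\cdot,x_n+\cdot)$ is a front of a limit equation with average speed $w$.}
\end{gathered}
\end{equation}

We shall also use the following comparison argument.

\begin{lem}\label{touch}
Let $u_1,u_2$ be entire solutions with $1<\rho:=\sup u_1/u_2<\infty$. Then $u_2\to0$ along every maximizing sequence of $u_1/u_2$.
\end{lem}

\begin{proof}
Otherwise, translating and passing to the limit, we find solutions of a limit equation with $\hat u_1\le\rho\hat u_2$ and $\hat u_1(0,0)=\rho\hat u_2(0,0)>0$. At the origin,
$0\ge(\partial_t-\hat\Lo)(\rho\hat u_2-\hat u_1)=\hat c\rho(\rho-1)\hat u_2^2>0$, which is impossible.
\end{proof}

\section{Classification of the fronts}

\subsection{Non-existence of fronts when $w^*=\uw$}

\begin{prop}\label{none}
If \eqref{eq} has a front, then $\gamma^*>\lambda_1$.
\end{prop}

\begin{proof}
Let $u$ be a front. Fix $\gamma>\gamma^*$ and $x_0\in\R$, and set $t_0=T(x_0)$ and $Q=(-\infty,t_0]\times[x_0,+\infty)$. By \eqref{tail} and \eqref{Tgrow},
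\begin{equation}\label{Qb}
u(t,x)\le Ce^{\kappa(t-t_0)}e^{-\kappa^2(x-x_0)}\qquad\text{in }Q .
\end{equation}
In particular $cu\le C_0e^{\kappa(t-t_0)}$ in $Q$. These constants do not depend on $\gamma$ or $x_0$. The function
\[
\underline u(t,x):=\frac12\exp\Big(\gamma(t-t_0)-\frac{C_0}\kappa e^{\kappa(t-t_0)}\Big)\frac{\phi_\gamma(x)}{\phi_\gamma(x_0)}
\]
satisfies $(\partial_t-\Lo+cu)\underline u\le0$ in $Q$, while $(\partial_t-\Lo+cu)u=0$. By \eqref{tail}, $\underline u\le u$ on $\{x=x_0\}$. For $\gamma'\in(\lambda_1,\gamma)$, the quotient $\underline u/(e^{\gamma t}\phi_{\gamma'})$ is bounded in $Q$. So Lemma~\ref{half} gives $\underline u\le u$ in $Q$. Taking $t=t_0$ and using \eqref{Qb}, we obtain
\[
\phi_\gamma(x)\le Ce^{-\kappa^2(x-x_0)}\phi_\gamma(x_0)\qquad\text{for }x\ge x_0,
\]
with $C$ independent of $\gamma$ and $x_0$. By Lemma~\ref{hardy}, $\gamma\ge\lambda_1+\delta$ with $\delta$ independent of $\gamma$. Let $\gamma\searrow\gamma^*$.
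\end{proof}

Together with Theorem~\ref{known}(a), this proves Theorem~\ref{main}(i). Until Section~\ref{sec:ex} we assume that $\gamma^*>\lambda_1$.

\subsection{Decay ahead of the front}

The next proof tests the equation against exponential solutions of the adjoint problem, in the spirit of \cite{BBD}.

\begin{lem}\label{decay}
Let $u$ be a front with average speed $w$. For every $\beta\in(0,\gamma_w)$, one has $u\le C_\beta e^{\beta\xi}$ on $\R^2$.
\end{lem}

\begin{proof}
If $\gamma_w=\lambda_1$, this follows from $\gamma_-\ge\lambda_1$ and \eqref{tail}. Otherwise choose $\gamma\in(\lambda_1,\gamma_w)$ with $w\mu(\gamma)>\beta$, and set $3\delta:=\gamma-w\mu(\gamma)>0$.

Fix $t_0$ and a cutoff function $\chi\in C_c^\infty(\R;[0,1])$. Let $v$ solve $v_t=\Lo v-cuv$ for $t>t_0$, with $v(t_0,\cdot)=\chi u(t_0,\cdot)$. Then $0\le v\le u$, and $v$ has Gaussian decay in $x$. Set $I(t):=\int v(t,\cdot)\tphi_\gamma$. We have $cu\le\delta$ for $x\ge X(t)+R$ if $R$ is large, and $\int_{-\infty}^{X(t)+R}\tphi_\gamma\le C\tphi_\gamma(X(t))$. Hence
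\[
I'=\gamma I-\int cuv\,\tphi_\gamma\ge(\gamma-\delta)I-C\tphi_\gamma(X(t)).
\]
The function $\ln\tphi_\gamma(X(t))$ has uniform slope $w\mu(\gamma)=\gamma-3\delta$. Integrating, we get
\begin{equation}\label{I}
I(t_0)\le e^{-(\gamma-\delta)(t-t_0)}I(t)+C\tphi_\gamma(X(t_0))\qquad(t>t_0),
\end{equation}
with $C$ independent of $t_0$ and $\chi$.

Next, $e^{-\gamma_wt}\int v\tphi_{\gamma_w}$ is nonincreasing in $t$, and $\tphi_\gamma/\tphi_{\gamma_w}$ is nonincreasing in $x$ by Lemma~\ref{mu}(ii). Splitting the integral at $X(t)$ and using $\gamma_w=w\mu(\gamma_w)$, we find
\[
I(t)\le\tphi_\gamma(X(t))\Big(C+\frac{C_{\chi,t_0}\,e^{\gamma_wt}}{\tphi_{\gamma_w}(X(t))}\Big)=e^{(\gamma-3\delta)t+o(t)}\qquad\text{as }t\to+\infty .
\]
Let $t\to+\infty$ in \eqref{I}, and then $\chi\nearrow1$. This gives $\int u(t_0,\cdot)\tphi_\gamma\le C\tphi_\gamma(X(t_0))$. Since $u_x/u$ and $\tsig_\gamma$ are bounded, it follows that
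\[
u(t,x)\le C\,\tphi_\gamma(X(t))/\tphi_\gamma(x)\qquad\text{on }\R^2 .
\]
For $x\ge X(t)$ this implies the claim, because $\xi=T(X(t))-T(x)$, $T$ has uniform slope $1/w$, and $\beta/w<\mu(\gamma)$. For $x\le X(t)$ the claim is trivial, since $\xi\ge-C$ by \eqref{Tgrow}.
\end{proof}

\subsection{Fronts with supercritical speeds}

\begin{prop}\label{super}
Let $u$ be a front with average speed $w>w^*$. Then $w<\uw$, and every front with average speed $w$ is a time translate of $u$.
\end{prop}

\begin{proof}
We have $\gamma_w<\gamma^*$. Take any $\beta$ with $\gamma_w<\beta<\min\{\gamma^*,2\gamma_w\}$. Then $\beta/w<\mu(\beta)$, so there are $\gamma\in(\lambda_1,\beta)$ and $q$ with $\beta/w<q<\mu(\gamma)$. By Lemma~\ref{decay},
\[
u(t-s,y)^2\le Ce^{\beta\xi(t-s,y)}\le Ce^{\beta\xi(t,x)}e^{-\beta s}e^{q|y-x|}.
\]
It follows from \eqref{K} that
\[
F(t,x):=\int_0^\infty\!\!\int_\R\Gamma(s,x,y)\,c(y)\,u(t-s,y)^2\,dy\,ds\le C_\beta e^{\beta\xi(t,x)} .
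\]
By Duhamel's formula, $H:=u+F$ is the increasing limit of $e^{s\Lo}u(t-s,\cdot)$ as $s\to+\infty$. So $H$ is a positive solution of $H_t=\Lo H$ on $\R^2$. For all small $\e>0$,
\[
H\le C_\e\big(e^{(\gamma_w-\e)\xi}+e^{(\gamma_w+\e)\xi}\big).
\]
By Lemma~\ref{logc}, $\ln H$ is convex in $t$, and this bound confines its slopes to $[\gamma_w-\e,\gamma_w+\e]$. Hence $H=e^{\gamma_wt}\psi(x)$ with $\Lo\psi=\gamma_w\psi$.

On $\{\xi=0\}$ we have $\frac12\le H\le C$, so $\psi\asymp e^{-\gamma_wT}$. By \eqref{Tgrow} and Lemma~\ref{hardy}, $\gamma_w>\lambda_1$, which means that $w<\uw$. Moreover $\psi$ is a multiple of $\phi_{\gamma_w}$. After a time translation, $H=e^{\gamma_wt}\phi_{\gamma_w}\asymp e^{\gamma_w\xi}$, and $u/H\to1$ uniformly as $H\to0$.

Let $u_1,u_2$ be two fronts with average speed $w$, both normalized in this way. Their arrival times differ by a bounded function. So $u_1/u_2$ is bounded, and it tends to $1$ uniformly as $u_2\to0$. By Lemma~\ref{touch}, $u_1\le u_2$. By symmetry, $u_1=u_2$.
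\end{proof}

\subsection{The critical front}

\begin{lem}\label{ratio}
Every front with average speed $w^*$ satisfies $\gamma_-=\gamma^*$. In other words, $u_t/u\to\gamma^*$ uniformly as $u\to0$.
\end{lem}

\begin{proof}
Suppose that $\beta:=\gamma_-<\gamma^*$. Take $\gamma_1$ with $\beta<\gamma_1<\min\{\gamma^*,2\beta\}$. Since $\gamma_1/\mu(\gamma_1)<\beta/\mu(\beta)$, there is $p\in(1,2)$ such that
\[
\gamma_1<p\beta,\qquad p\mu(\beta)<\mu(\gamma_1).
\]
Set $q:=\frac12\mu(\gamma^*)=\gamma^*/(2w^*)$. Strict concavity gives $\frac12\mu(\beta)+q<\mu(\frac{\beta+\gamma^*}2)$. So there are $\gamma_2>\lambda_1$ and $b\in(0,\gamma^*/2)$ such that
\[
\gamma_2<\tfrac12\beta+b,\qquad\tfrac12\mu(\beta)+q<\mu(\gamma_2).
\]
As $b/w^*<q$, we have
\begin{equation}\label{bxi}
e^{b\xi(t-S,y)}\le Ce^{b\xi(t,x)}e^{-bS}e^{q|y-x|}.
\end{equation}

Let $M_n\searrow\beta$ with $M_n>\beta$, and set $z_n:=M_nu-u_t$. For $\eta>0$, the supremum of $z_n/(u^p+\eta u^{1/2}e^{b\xi})$ is finite, because $u^{1/2}\le Ce^{b\xi}$ by Lemma~\ref{decay}. As $\eta\searrow0$ it tends to $\sup z_n/u^p$, which is infinite because $M_n>\gamma_-$ and $p>1$. We can therefore choose $\eta_n>0$ such that
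\[
\Phi_n:=u^p+\eta_nu^{1/2}e^{b\xi}\qquad\text{satisfies}\qquad n\le N_n:=\sup z_n/\Phi_n<\infty .
\]
Choose $P_n=(t_n,x_n)$ with $z_n(P_n)\ge\frac12N_n\Phi_n(P_n)$. At this point $M_nu\ge\frac n2u^p$ and $r<M_n$. Hence $u(P_n)\to0$ and $r(P_n)\to\beta$, and we may assume that $(P_n)$ is of type $\beta$.

By \eqref{z} and Lemma~\ref{harnack}, $(\partial_t-\Lo)z_n\le Cu^2$. Also $u(t_n-s,y)\le u(P_n)e^{K|y-x_n|}$ for $s\ge0$. Duhamel's formula then gives
\[
\tfrac12N_n\Phi_n(P_n)\le N_n\int_\R\Gamma(S,x_n,y)\,\Phi_n(t_n-S,y)\,dy+C_S\,u(P_n)^2 .
\]
Divide by $N_n\Phi_n(P_n)$, which is at least $n\,u(P_n)^2$, and let $n\to\infty$. Applying Lemma~\ref{avg} to each of the two terms of $\Phi_n$, with \eqref{bxi} for the second, we obtain
\[
\tfrac12\le Ce^{(\gamma_1-p\beta)S}+Ce^{(\gamma_2-\beta/2-b)S}.
\]
This is false for large $S$.
\end{proof}

\begin{prop}\label{crit}
Every front $u$ with average speed $w^*$ is a time translate of $u^*$.
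\end{prop}

\begin{proof}
In this proof $T$, $X$ and $\xi$ refer to $u^*$. Define $\tau$ by
\[
u(t,x)=u^*(t+\tau(t,x),x).
\]
By \eqref{steep}, $\tau$ is nondecreasing in $x$. Let $\tau_0:=\inf\tau$. If $\tau_0=-\infty$, set $\theta:=0$. Otherwise translate $u^*$ in time so that $\tau_0=0$, and set $\theta:=1$. We must show that $\tau\le\tau_0$ everywhere; this will also exclude the first case.

\medskip\noindent\emph{Step 1. For every $R$, $\tau\to\tau_0$ as $t\to-\infty$, uniformly on $\{\xi\ge-R\}$.}

If not, there are $s>\tau_0$ and points $(t_n,x_n)$ with $t_n\to-\infty$, $\xi(t_n,x_n)\ge-R$ and $\tau(t_n,x_n)\ge s$. Let $\bar u(t,x):=u^*(t+s,x)$. Then $\bar u(t_n,\cdot)\le u(t_n,\cdot)$ on $[x_n,+\infty)$. The values $u(t_n,x_n)\ge\bar u(t_n,x_n)$ are bounded away from zero. So, by \eqref{tail} and \eqref{Tgrow} for $u$, we have $u(t_n,\cdot)\ge\delta$ on $(-\infty,x_n]$.

The function $\rho(t):=\sup_x(\bar u/u)(t,x)$ is at least $1$. It is nonincreasing, because $\rho u$ is a supersolution for each constant $\rho\ge1$. Since $\rho(t_n)\le1/\delta$, the supremum of $\bar u/u$ on $\R^2$ is finite and equals $\lim\rho(t_n)$. It exceeds $1$ because $s>\tau_0$. It is therefore approached at points $(t_n,y_n)$ with $y_n<x_n$, where $u\ge\delta$. This contradicts Lemma~\ref{touch}.

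\medskip
We draw two consequences. First, let $v:=u-\theta u^*$. By Step 1, \eqref{tail} and the uniform continuity of $v_t$,
\begin{equation}\label{v0}
v\to0\ \text{ and }\ v_t\to0\quad\text{as }t\to-\infty,\text{ uniformly on }\{|\xi|\le R\},\text{ for every }R .
\end{equation}
Second, there is $t_1$ such that $u(t,X(t))\le\frac34$ for $t\le t_1$. For these $t$, the arrival time $T_u$ of $u$ satisfies $T_u(X(t))\ge t-C$. Since $T_u$ and $T$ have the same positive uniform slope, $t-T_u(x)\le(1-\e)\xi+C_\e$ for $x\ge X(t)$ and $\e\in(0,1)$. For $x\le X(t)$ we have $\xi\ge-C$. Lemma~\ref{decay} now gives
\begin{equation}\label{W}
W:=u+u^*\le C_\beta e^{\beta\xi}\qquad\text{for }t\le t_1\text{ and every }\beta\in(0,\gamma^*).
\end{equation}

\noindent\emph{Step 2. There are $\alpha\in(\gamma^*,\frac32\gamma^*)$, $\delta>0$ and $B\asymp e^{\alpha\xi}$ such that $(\partial_t-\Lo)B\le-2\delta B$.}

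Take $\gamma>\gamma^*$ so close to $\gamma^*$ that $\alpha:=w^*\mu(\gamma)<\frac32\gamma^*$. Then $\gamma^*<\alpha<\gamma$, and $h:=\alpha T+\ln\phi_\gamma$ has uniform slope $0$. Let $h_L$ be the convolution of $h$ with a standard mollifier of width $L$. Then $h-h_L$ is bounded, and $h_L',h_L''\to0$ uniformly as $L\to\infty$. Set
\[
B:=e^{\alpha t-h_L(x)}\phi_\gamma(x)=e^{\alpha\xi}e^{h-h_L}.
\]
As $a$, $a'$ and $\sigma_\gamma$ are bounded, $(\partial_t-\Lo)B/B\to\alpha-\gamma<0$ uniformly as $L\to\infty$. We fix $L$ large.

\medskip\noindent\emph{Step 3. Fix $R>0$ such that $2cW\le\delta$ in $D:=\{\xi\le-R,\ t\le t_1\}$. For every $\e>0$ there is $x_0$, with $T(x_0)-R\le t_1$, such that}
\begin{equation}\label{line}
u(t,x_0)\le(\theta+\e)\,u^*(t,x_0)\qquad\text{for all }t\le T(x_0)-R .
\end{equation}

Set $z:=\gamma^*u-u_t$ and $z^*:=\gamma^*u^*-u^*_t$. Both are nonnegative by Proposition~\ref{sharp}. By \eqref{z}, Duhamel's formula on a unit time interval and Lemma~\ref{harnack}, $z^*\ge C^{-1}(u^*)^2$. In particular $z^*$ has a positive infimum on $\{\xi=-R\}$.

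Let $\mathcal A:=\partial_t-\Lo+2cW$. By \eqref{z} and Step 2,
\[
\mathcal AW\ge cW^2,\qquad\mathcal Az^*\ge0,\qquad\mathcal AB\le-\delta B\ \text{ in }D,
\]
\[
\mathcal A(z-\theta z^*)=\gamma^*c\big(u^2-\theta(u^*)^2\big)+2c\,(u^*z-\theta uz^*).
\]
The last expression is $O(W^2)$, hence $O(e^{3\gamma^*\xi/2})$ in $D$ by \eqref{W}. By \eqref{v0}, it tends to $0$ as $t\to-\infty$, uniformly where $\xi$ is bounded. Since $\alpha<\frac32\gamma^*$, its quotient by $B$ tends to $0$ as $t\to-\infty$, uniformly in $D$.

Choose $\eta>0$ such that $\eta B\le\frac\e2z^*$ on $\{\xi=-R\}$. Note that $z-\theta z^*=\gamma^*v-v_t$. We can thus choose $t_2\le t_1$ such that, for $t\le t_2$,
\[
\mathcal A(z-\theta z^*)\le\eta\delta B\ \text{ in }D,\qquad z-\theta z^*\le\tfrac\e2z^*\ \text{ and }\ v\le\e u^*\ \text{ on }\{\xi=-R\}.
\]
Consider, in $D_2:=D\cap\{t\le t_2\}$, the function
\[
Z:=\frac{z-(\theta+\e)z^*+\eta B}{W}.
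\]
It is bounded above, it is nonpositive on $\{\xi=-R\}$, and it satisfies
\[
Z_t-(aZ_x)_x-2a\frac{W_x}{W}Z_x+\frac{\mathcal AW}{W}Z\le0 .
\]
As $\xi\to-\infty$ in $D_2$, we have $z=o(u)$ by \eqref{W} and Lemma~\ref{ratio}, and $B=o(u^*)$ by \eqref{tail}. So $Z^+\to0$ uniformly as $\xi\to-\infty$.

Suppose that $N:=\sup_{D_2}Z>0$, and choose $R'>R$ such that $Z\le N/2$ for $\xi\le-R'$. In the strip $\{-R'\le\xi\le-R\}$ we have $\mathcal AW/W\ge cu^*\ge\kappa'$ for some $\kappa'>0$. The maximum principle in the bounded part $\{s\le t\le t_2\}$ of this strip gives $Z\le N/2+Ne^{-\kappa'(t-s)}$. Letting $s\to-\infty$, we get $Z\le N/2$ in $D_2$, a contradiction.

Hence $z\le(\theta+\e)z^*$ in $D_2$. This says that $e^{-\gamma^*t}\big(u-(\theta+\e)u^*\big)$ is nondecreasing in $t$ there. Take $x_0$ with $T(x_0)-R\le t_2$. The function is nonpositive at $(T(x_0)-R,x_0)$, and \eqref{line} follows.

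\medskip\noindent\emph{Step 4. Conclusion.}

Fix $s>\tau_0$. For small $\e$ we have $(\theta+\e)u^*(t,x)\le u^*(t+s,x)$ on $\{\xi\le-R\}$. If $\theta=0$, this follows from $0<u^*_t\le\gamma^*u^*$. If $\theta=1$, then $s>0$, and it follows from $u^*_t\ge\kappa u^*$ on $\{\xi\le0\}$. By Step 3, there are $x_0$ and $t_3\le t_1$ such that
\begin{equation}\label{fin}
u(t,x)\le u^*(t+s,x)
\end{equation}
for $x=x_0$ and $t\le t_3$. Since $\tau$ is nondecreasing in $x$, \eqref{fin} holds for $x\le x_0$ and $t\le t_3$.

For $x\ge x_0$, take $\lambda_1<\gamma<\beta<\gamma^*$. Then $\beta/w^*>\gamma/w^*>\mu(\gamma)$, so \eqref{W} gives $u\le Ce^{\beta t}\phi_\gamma(x)$ for $x\ge x_0$ and $t\le t_3$. The difference $u-u^*(\cdot+s,\cdot)$ satisfies the assumptions of Lemma~\ref{half}, with $b=c\,(u+u^*(\cdot+s,\cdot))$. Thus \eqref{fin} holds for all $x$ when $t\le t_3$, and then for all $t$ by comparison. So $\tau\le s$ for every $s>\tau_0$, and $\tau$ is constant.
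\end{proof}

Theorem~\ref{main}(ii) follows from Theorem~\ref{known} and Propositions~\ref{none}, \ref{super} and~\ref{crit}.

\subsection{Almost periodicity of the profile}

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
Monotonicity in time is part of Lemma~\ref{type}. We may assume that $T(0)=0$. Set $\sigma:=T'$ and $U(z,x):=u(T(x)-z,x)$. Then $u(t,x)=U(\int_0^x\sigma-t,x)$, and $\sigma$ has mean $1/w$.

Let $(x_n)$ be a sequence along which the translates of $a,a',c$ converge uniformly. We claim that the translates of $\sigma$ and $U$ converge uniformly too. If not, there are two subsequences $(x_n^1),(x_n^2)$ and points $y_n$ such that, with $p_n^i:=x_n^i+y_n$,
\begin{equation}\label{apc}
|\sigma(p_n^1)-\sigma(p_n^2)|+\sup_z|U(z,p_n^1)-U(z,p_n^2)|\ge\delta .
\end{equation}
After extraction, the coefficients translated by $p_n^1$ and by $p_n^2$ have the same limit. By \eqref{limit}, the functions $u_n^i:=u(T(p_n^i)+\cdot,p_n^i+\cdot)$ converge in $C^1_{loc}$ to two fronts of the same limit equation. Both have average speed $w$ and equal $\frac12$ at the origin, so they coincide by Theorem~\ref{main}(ii). Now $\sigma(p_n^i)=-(\partial_xu_n^i/\partial_tu_n^i)(0,0)$ and $U(z,p_n^i)=u_n^i(-z,0)$, and the convergence of the latter is uniform in $z$ by \eqref{tail}. This contradicts \eqref{apc}.
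\end{proof}

\subsection{Attractivity of the critical front}

\begin{proof}[Proof of Theorem~\ref{attr}]
Let $v_0=0$ on $(x_1,+\infty)$, and let $V$ be the solution with initial datum $\mathbf 1_{(-\infty,x_1]}$. Both $v$ and $V$ tend to $1$ locally uniformly as $t\to+\infty$. Indeed, since $\lambda_1>0$, at time $1$ they lie above a small compactly supported stationary subsolution, whose evolution increases to the steady state $1$.

For $t>0$, choose $Y(t)$ with $V(t,Y(t))=\frac12$. Set $s(t):=T(Y(t))$, where $T$ is the arrival time of $u^*$. The difference between $V$ and any time translate of $u^*$ changes sign exactly once at $t=0$. By the Sturm theorem (\cite{Ang}; see \cite{DGM,Nad} for this use of it), it has at most one zero at later times, with the same order of signs. Hence
\begin{equation}\label{sturm}
V(t,\cdot)\ge u^*(s(t),\cdot)\ \text{ on }(-\infty,Y(t)],\qquad V(t,\cdot)\le u^*(s(t),\cdot)\ \text{ on }[Y(t),+\infty).
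\end{equation}
In particular $Y(t)\to+\infty$. Given $t_n\to+\infty$, let $\hat V$ and $\hat v$ be limits of the translates of $V$ and $v$ by $(t_n,Y(t_n))$. Let $\hat u$ be the limit of the translates of $u^*$ by $(s(t_n),Y(t_n))$.

\medskip\noindent\emph{Step 1. The step datum.}
By \eqref{limit} and Proposition~\ref{crit}, $\hat u$ is a critical travelling wave of the limit equation. As $\hat V(0,0)=\hat u(0,0)=\frac12$, property \eqref{steep} gives the inequalities opposite to those inherited from \eqref{sturm}. So $\hat V(0,\cdot)=\hat u(0,\cdot)$. The sequence $(t_n)$ is arbitrary, and \eqref{sturm} controls the region far from $Y(t)$. Therefore
\begin{equation}\label{Vconv}
\|V(t,\cdot)-u^*(s(t),\cdot)\|_{L^\infty(\R)}\to0\qquad\text{as }t\to+\infty .
\end{equation}
Applying \eqref{Vconv} at the times $t_n+t$, we see that for each $t$ there is $t'$ with $\hat V(t,\cdot)=\hat u(t',\cdot)$. Uniqueness for the Cauchy problem and $\hat u_t>0$ give $t'=t$. Thus $\hat V\equiv\hat u$. Combined with \eqref{Vconv}, this shows that $s(t+h)-s(t)\to h$ uniformly for $h\in[0,1]$. Hence $s(t)=t+o(t)$, and the theorem is proved for $V$.

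\medskip\noindent\emph{Step 2. General data.}
Choose $t_0$ such that $v(t,x_1)\ge\frac12$ for $t\ge t_0$. Since $\frac12V$ is a subsolution, comparison gives
\begin{equation}\label{sand}
\tfrac12V(t-t_0,x)\le v(t,x)\le V(t,x)\qquad\text{for }t>t_0,\ x\ge x_1 .
\end{equation}
So $\frac12\hat u(\cdot-t_0,\cdot)\le\hat v\le\hat u$ on $\R^2$. By \eqref{tail}, the arrival times of $\hat v$ and $\hat u$ differ by a bounded function. Thus $\hat v$ is a front with average speed $w^*$, and it is a time translate of $\hat u$ by Proposition~\ref{crit}.

Define $m(t)$ by $u^*(t-m(t),Y(t))=v(t,Y(t))$. We have just shown that $t-m(t)-s(t)$ is bounded for large $t$, so $m(t)=o(t)$. We have also shown that $v(t,x)-u^*(t-m(t),x)\to0$ uniformly for bounded $x-Y(t)$. As $x-Y(t)\to+\infty$, both terms tend to $0$, by \eqref{sturm} and \eqref{sand}.

It remains to check that $v(t_n,y_n)\to1$ when $t_n\to+\infty$, $y_n\ge0$ and $Y(t_n)-y_n\to+\infty$. This is known if $(y_n)$ is bounded. If $y_n\to+\infty$, then $V(t_n,y_n)\to1$ by \eqref{sturm}. By the strong maximum principle, the translates of $V$ by $(t_n,y_n)$ tend to $1$. By \eqref{sand}, those of $v$ tend to a solution on $\R^2$ with values in $[\frac12,1]$. Such a solution equals $1$, by comparison with the solutions of $\zeta'=(\inf c)\,\zeta(1-\zeta)$.
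\end{proof}

\subsection{Proof of Theorem~\ref{ex}}\label{sec:ex}

Here $a\equiv1$, and we indicate the dependence on $c$ by a subscript. The idea is to raise $\lambda_1$ by bumps so sparse that they hardly change $\mu$.

\begin{lem}\label{pert}
Let $b$ be a.p.\ with $0\le b\le d$ and with mean $\langle b\rangle$, and let $\gamma>\lambda_1(c)+d$. Then
\[
\mu_c(\gamma-d)\le\mu_{c+b}(\gamma)\le\mu_c(\gamma)\le\mu_{c+b}(\gamma)+C\langle b\rangle,
\]
where $C$ depends only on $c$, $\gamma$ and $d$.
\end{lem}

\begin{proof}
Note that $\lambda_1(c+b)\le\lambda_1(c)+d<\gamma$. Let $\phi^b$ and $\sigma^b$ be the analogues of $\phi_\gamma$ and $\sigma_\gamma$ for $c+b$. We have $\Lo\phi^b\le\gamma\phi^b$ and $(\Lo+b)\phi_{\gamma-d}\le\gamma\phi_{\gamma-d}$. So Lemma~\ref{mu}(ii) gives $\sigma_{\gamma-d}\le\sigma^b\le\sigma_\gamma$. As in \eqref{wr},
\[
(\sigma_\gamma-\sigma^b)(x)=\int_x^\infty b(y)\frac{(\phi_\gamma\phi^b)(y)}{(\phi_\gamma\phi^b)(x)}\,dy\le C\int_0^\infty b(x+y)e^{-\kappa y}dy,
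\]
with $C$ and $\kappa$ determined by $\sigma_{\gamma-d}$. It remains to take mean values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ex}]
Fix $\Lambda>2$ and $\vartheta\in(0,1)$ with $(\Lambda-1)/\vartheta\le1+\e$. We construct smooth periodic functions $c_n$ such that
\[
\Lambda_n:=\lambda_1(c_n)<\Lambda\qquad\text{and}\qquad\gamma^*_{c_n}<\Lambda .
\]
Start with $c_0\equiv1$, for which $\Lambda_0=1$, $\mu_{c_0}(\gamma)=\sqrt{\gamma-1}$ and $\gamma^*_{c_0}=2$.

Given $c_n$, let $d_n:=\Lambda-\Lambda_n$. Take a test function whose quotient \eqref{ray} for $c_n$ exceeds $\Lambda_n-\vartheta(1-\vartheta)d_n$. Take a smooth bump with values in $[0,1]$ that equals $1$ on its support, with derivatives of each order bounded independently of $n$. Let $\chi_n$ be the periodic repetition of this bump, the period being a large multiple of that of $c_n$. Set $c_{n+1}:=c_n+\vartheta d_n\chi_n$. By \eqref{ray},
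\begin{equation}\label{Ln}
\Lambda_n+\vartheta^2d_n\le\Lambda_{n+1}\le\Lambda_n+\vartheta d_n<\Lambda .
\end{equation}
Choose $\gamma$ with $\max\{\gamma^*_{c_n},\Lambda_n+\vartheta d_n\}<\gamma<\Lambda$. Then $\gamma/\mu_{c_n}(\gamma)<\Lambda/\mu_{c_n}(\Lambda)$. If the period is large enough, $\langle\chi_n\rangle$ is so small that this inequality persists for $c_{n+1}$, by Lemma~\ref{pert}. Hence $\gamma^*_{c_{n+1}}<\Lambda$, and the induction continues.

By \eqref{Ln}, $d_n\le(1-\vartheta^2)^n(\Lambda-1)$. So $c_n$ increases uniformly to a smooth function $c$ with $1\le c\le1+(\Lambda-1)/\vartheta\le2+\e$ and $\lambda_1(c)=\Lambda$. For $\gamma>\Lambda$, Lemma~\ref{pert} gives
\[
\mu_c(\gamma)\le\mu_{c_n}(\gamma)\le\mu_c\big(\gamma+\|c-c_n\|_\infty\big),
\]
so $\mu_{c_n}(\gamma)\to\mu_c(\gamma)$. Each function $\gamma/\mu_{c_n}(\gamma)$ is increasing on $(\Lambda,+\infty)$. Therefore $\gamma/\mu_c(\gamma)$ is nondecreasing there, which means that $w^*=\uw$. By Theorem~\ref{main}(i), there is no front.
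\end{proof}

\end{document}
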